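# Valley Hall effect in monolayer MoS₂ with dilute defects of arbitrary strength

Claude

*Autonomous unpublished manuscript*

## Abstract

The valley Hall conductivity of doped monolayer MoS₂ contains a skew-scattering term inversely proportional to the defect density $n$, followed by a term usually described as a concentration-independent plateau. The plateau has been known completely only for weak disorder. We derive it for the massive Dirac model with isotropic, valley-conserving defects of any strength, keeping all crossed diagrams. It consists of a closed expression in the phase shifts, a radial integral of the exact two-defect transport cross section, and two series of ring diagrams. A true plateau exists for one species of defect. For a generic mixture it is replaced by a term in $\ln n$, whose coefficient we find in closed form. For weak scattering the formula reduces to that of Ado *et al.* Near the band edge the plateau departs from $e^2/2h$ as $\vartheta\ln|\vartheta|$, where $\vartheta$ is the skew-scattering angle. We discuss the consequences for the photoinduced anomalous Hall effect.

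## I. Introduction

The two valleys of monolayer MoS₂ carry opposite Hall currents [1]. Circularly polarized light populates them unequally and produces a measurable Hall voltage [2]. If the imbalance is modeled by a Fermi-level shift $\delta\varepsilon$ in the $K$ valley, the photoinduced anomalous Hall conductivity (AHC) is

$$\delta\sigma_{xy}=\sigma^K_{xy}(\varepsilon_F+\delta\varepsilon)-\sigma^K_{xy}(\varepsilon_F),\tag{1}$$

where $\sigma^K_{xy}$ is the valley Hall conductivity (VHC). We quote all conductivities per spin, in units of $e^2/h$.

Olsen and Souza [3] computed the VHC of MoS₂ with sulfur vacancies by unfolding the Berry curvature of disordered supercells. They found a divergence at low concentration and a plateau at intermediate concentration. To interpret these results and to evaluate Eq. (1), they used the weak-scattering, noncrossing theory of the massive Dirac model [4]. Ado *et al.* [5] showed that diagrams with two crossed impurity lines contribute at the same order. For a gap $2\Delta$, the noncrossing and complete Gaussian results are respectively

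$$\frac{4\varepsilon_F\Delta(\varepsilon_F^2+\Delta^2)}{(\varepsilon_F^2+3\Delta^2)^2}\qquad\text{and}\qquad\frac{8\varepsilon_F\Delta^3}{(\varepsilon_F^2+3\Delta^2)^2}.\tag{2}$$

Later treatments of the crossed diagrams have mostly remained perturbative in the potential [6–8].

Vacancies bind states in the gap, and nothing guarantees that they scatter weakly. Strong scatterers have been treated in the noncrossing $T$-matrix approximation [9]. In the work closest to ours, Milletarì and Ferreira [10] also added the two lowest crossed diagrams, $X$ and $\Psi$, with $T$-matrix insertions. These diagrams do not exhaust the order $n^0$. Because skew scattering is of order $1/n$, every correction of relative order $n$ enters the plateau, including arbitrarily many bounces between two defects and closed paths through arbitrarily many.

For the longitudinal conductivity, an expansion in $n$ at fixed scattering strength was introduced by Luttinger and Kohn [11]. Such expansions contain logarithms [12,13], and the two-dimensional case has been worked out for weak point scatterers [14]. To our knowledge, the Hall conductivity has not been obtained through order $n^0$ at arbitrary strength.

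In this work we show that

$$\sigma^K_{xy}=\frac{C_{-1}}{n}+C_{\ln}\ln\frac1n+C_0+o(1)\tag{3}$$

and determine all three coefficients. The result is Eq. (23). The method is to add to each current vertex a multiple of the force exerted by the defects. This leaves the conductivity unchanged but cancels the Drude singularity, so that the remaining diagrams can be classified by power counting. The idea is related to the memory-function method [15] and to the variational principle for the Boltzmann equation [16].

Section II defines the model. Section III contains the derivation and its consequences, and Sec. IV concludes. The appendices give the one-defect integral and explicit formulas for short-range defects.

## II. Pristine MoS₂

### A. Massive Dirac model

With $\hbar=v=1$, the Hamiltonian of one valley is

$$H=\boldsymbol\sigma\cdot\mathbf p+\Delta\sigma_z+V,\tag{4}$$

where $V=0$ in the pristine crystal. In the convention of Ref. [3] this is the $K'$ valley. We work at zero temperature with $\varepsilon_F>\Delta$, and set $k=(\varepsilon_F^2-\Delta^2)^{1/2}$.

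Let $G$ be the retarded Green function at $\varepsilon_F$, and write $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$ and $p_\pm=p_x\pm ip_y$. For a sample of area $\mathcal A$, the Kubo–Středa formula gives

$$\sigma\equiv\sigma_{xx}+i\sigma_{xy}=\frac{2}{\mathcal A}\big\langle\mathrm{Tr}\,\sigma_-G\sigma_+G^\dagger\big\rangle_{\rm dis}+\frac1{2\pi}+O(n),\qquad \sigma^K_{xy}=-\mathrm{Im}\,\sigma.\tag{5}$$

The terms containing only retarded or only advanced functions are regular in $n$ and have been given their pristine values. They add $1/2\pi$ to $\sigma_{xx}$ and, above the gap, nothing to $\sigma_{xy}$ [4,5].

### B. Removing the gap

Let $L=\mathrm{diag}(y,1/y)$ with $y^4=(\varepsilon_F+\Delta)/(\varepsilon_F-\Delta)$. Since $L\sigma_\pm L=\sigma_\pm$,

$$L(\varepsilon_F-H)L=k-\boldsymbol\sigma\cdot\mathbf p-LVL,\tag{6}$$

and the trace in Eq. (5) is invariant. The infinitesimal broadening is multiplied by the positive matrix $L^2$, which is immaterial at $n>0$. We may therefore work with massless electrons in the potential $LVL$. A correspondence of this kind was noticed for noncrossing Gaussian diagrams in Ref. [10].

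From now on $H$ and $V$ refer to the rescaled problem, and $k=1$. The states at the Fermi level have spinors $u_\phi=(1,e^{i\phi})^T/\sqrt2$, and the pristine Green function is

$$G_0(\mathbf r)=-\tfrac i4\left[H_0(r)+i\boldsymbol\sigma\cdot\hat{\mathbf r}\,H_1(r)\right].\tag{7}$$

Here $H_m=J_m+iY_m$ are Hankel functions.

## III. Disordered MoS₂

### A. Scattering by one and two defects

We take $V=\sum_iU_i(|\mathbf r-\mathbf R_i|)$, with independent uniformly distributed positions. Each $U_i$ is a smooth, real, diagonal matrix of finite range and arbitrary strength, drawn from a finite set of species. An overbar denotes the average over species. We neglect intervalley scattering, which for sulfur vacancies is forbidden by symmetry at the conduction-band minimum [17].

A defect has phase shifts $\delta_m$, where $m$ is the orbital angular momentum of the upper spinor component. Define

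$$S_m=e^{2i\delta_m},\qquad \tau_m=e^{i\delta_m}\sin\delta_m,\qquad f(\theta)=\sum_m\tau_me^{im\theta},\qquad \rho_m=S_mS_{m-1}^*-1.\tag{8}$$

Angular averages $\langle\cdots\rangle$ and products of angular kernels use the measure $d\phi/2\pi$. Then $S=1+2if$, the on-shell $T$ matrix is $t=-2f$, and the differential cross section is $4|f|^2d\theta/2\pi$.

For an isolated group of $N$ defects with exact amplitude $f_N(\phi',\phi)$, let

$$\lambda_N=\big\langle|f_N(\phi',\phi)|^2\,(1-e^{i(\phi-\phi')})\big\rangle_{\phi,\phi'}.\tag{9}$$

The real and imaginary parts of $4\lambda_N$ are the transport and skew cross sections. For one defect, $\lambda_1=-\frac14\sum_m\rho_m$. We write $\lambda_2(r)$ for a pair at separation $r$, averaged over the species of both members. We also need

$$\nu=\frac{4n}{k^2},\quad s=\overline{\langle|f|^2\rangle},\quad \ell=\frac1{\nu s},\quad b=\overline{|f(\pi)|^2},\quad \lambda=\overline{\lambda_1},\quad \chi=\frac{\overline{\lambda_1^2}}{\lambda^2}.\tag{10}$$

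Here $\ell$ is the mean free path. The limit studied is $\nu\to0$ at fixed phase shifts. As usual in the diagrammatic theory of metals, diagrams are estimated one at a time and localization on exponentially large scales is ignored.

### B. Force identity

Let $F=i[p_+,V]$ and $G=(1+i\eta/2-H)^{-1}$. From $[p,V]=G^{-1}p-p(G^\dagger)^{-1}-i\eta p$, and the same relation with $\eta\to-\eta$, we obtain

$$\begin{aligned}GFG^\dagger-i(p_+G^\dagger-Gp_+)&=\eta\,Gp_+G^\dagger,\\ G^\dagger F^\dagger G-i(p_-G-G^\dagger p_-)&=-\eta\,G^\dagger p_-G.\end{aligned}\tag{11}$$

Define a bilinear form $\{X,Y\}=\mathrm{Tr}\,XGYG^\dagger$ with two subtractions. When $Y=F$, replace $GFG^\dagger$ by the left side of the first identity. When $(X,Y)=(F^\dagger,\sigma_+)$, replace $G^\dagger F^\dagger G$ by the left side of the second.

Every bracket containing a force is then $\eta$ times a momentum correlation function. Momentum relaxes for $n>0$, so the averages of these brackets vanish as $\eta\to0$. Hence, for any constant $c$,

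$$\sigma=\frac2{\mathcal A}\big\langle\{\sigma_--cF^\dagger,\ \sigma_++cF\}\big\rangle_{\rm dis}+\frac1{2\pi}+O(n).\tag{12}$$

The force of one defect, dressed by repeated scattering on that defect, is

$$\mathcal F_R=(1+tG_0)\,i[p_+,U]\,(1+G_0^\dagger t^\dagger)=i\left[p_+t^\dagger-tp_++tp_+(G_0-G_0^\dagger)t^\dagger\right].\tag{13}$$

Similarly, $\mathcal F_L=(1+t^\dagger G_0^\dagger)\,i[p_-,U]\,(1+G_0t)$. On shell these become $Se^{i\phi}S^\dagger-e^{i\phi}$ and $e^{-i\phi}-S^\dagger e^{-i\phi}S$, with kernels

$$\mathcal F_R(\phi,\phi')=\sum_m\rho_me^{im\phi-i(m-1)\phi'},\qquad \mathcal F_L(\phi,\phi')=-\sum_m\rho_me^{i(m-1)\phi-im\phi'}.\tag{14}$$

### C. Averaging over defect configurations

We expand Eq. (12) in single-defect $T$ matrices and average over positions. Defects that occur once and carry no force are summed into $\bar G=(G_0^{-1}-n\bar t\,)^{-1}$. For $r\gg1$ in the direction $\phi$,

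$$\bar G(\mathbf r)\simeq\frac{e^{ik'r-3\pi i/4}\,e^{-r/2\ell}}{\sqrt{2\pi r}}\,u_\phi u_\phi^\dagger,\qquad k'=1+O(n).\tag{15}$$

If the defect carrying a force occurs nowhere else in a diagram, its average is diagonal in momentum and combines with the current vertex:

$$W_R=\sigma_++cn\overline{\mathcal F_R}(\mathbf p,\mathbf p),\qquad W_L=\sigma_--cn\overline{\mathcal F_L}(\mathbf p,\mathbf p).\tag{16}$$

We call these vertices *free*, and all other force vertices *bound*. By Eq. (14), the on-shell elements of $W_{R,L}$ are $e^{\pm i\phi}(\frac12-c\nu\lambda)$. Both vanish for the choice

$$c=\frac{1}{2\nu\lambda}.$$

Near the Fermi circle, $\bar GW_R\bar G^\dagger$ has two poles a distance $O(n)$ apart, and its numerator is now $O(p-1)+O(n)$. The residues are therefore $O(1)$, and the same holds for $W_L$. A line containing free vertices is thus no larger than the single line (15), while each bound vertex carries a factor $c\sim\ell$.

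Some terms involve the average of only one Green function. These are the subtractions in Eq. (11), and the diagrams in which both vertices sit on one defect and one of the two lines meets no other defect. Their phase is the total length of a closed path and has no stationary point. They have an ordinary expansion in $n$.

In all other diagrams, every defect has at least four line ends. Consider a region of integration in which $N$ defects form $C$ clusters of size $O(1)$, separated by distances of order $\ell$. Let cluster $i$ contain $N_i$ defects and $E_i$ ends of long lines, and let $B\le2$ be the number of bound vertices. Each defect gives a factor $n$, each relative cluster position $\ell^2$, and each long line $\ell^{-1/2}$. The contribution is at most of order

$$\ell^{\,B-2}\prod_{i=1}^C\ell^{\,2-N_i-E_i/4}.\tag{17}$$

Repeated scattering inside a cluster does not change this order. A line without a free vertex can return to the defect it left only through another defect, which we count in $N_i$.

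**One cluster.** The order is $\ell^{B-N}$. A single bound vertex requires $N\ge2$, so only $B=2$ with $N\le2$ survives. The diagram with two free vertices and no other defect is also $O(1)$.

**Several clusters.** Now $E_i\ge2$, and a cluster with $N_i\ge2$ has exponent at most $-\frac12$. A single defect has exponent at most $0$, unless a line with a free vertex starts and ends on it. That exception gains at most $\ell^{1/2}$, whereas the free vertex costs $\ell^{-1}$ in the prefactor. An $O(1)$ contribution therefore requires $B=2$, and $N_i=1$, $E_i=4$ for all $i$.

In these last diagrams, rescale all positions by $\ell$. When a proper subset of $N'\ge2$ defects shrinks to size $d$, it has at most $2N'-1$ internal lines, so its weight is at most $d^{N'-3/2}$. When all $N$ defects shrink together, the weight is $d^{N-2}$. The integral is thus absolutely convergent for $N\ge3$ and logarithmic for $N=2$.

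The integrand contains $\exp[i\ell(\mathcal L_R-\mathcal L_A)]$, where $\mathcal L_{R,A}$ are the rescaled lengths of the retarded and advanced paths. By the Riemann–Lebesgue lemma, the integral tends to zero unless $\mathcal L_R\equiv\mathcal L_A$. The two paths must therefore use the same segments, and each defect has two retarded and two advanced ends.

If the two vertices sat on different defects, each of these would have an odd number of retarded ends. So they sit on the same defect. The retarded path is a closed polygon through distinct defects, and the advanced path follows it in the same or the opposite sense.

Only two classes of terms remain:

1. Compact terms with at most two objects, an object being a defect or a bare current vertex.
2. Rings.

### D. Valley Hall conductivity

#### 1. Compact terms

For a fixed finite set of defects, $\eta Gp_+G^\dagger\to\frac12\langle e^{i\phi}\Psi_\phi\Psi_\phi^\dagger\rangle$ as $\eta\to0$. Here $\Psi_\phi$ is the scattering state with incident wave $\sqrt2u_\phi e^{i\mathbf p\cdot\mathbf r}$. The expectation of $\nabla V$ in a scattering state is the momentum given to the defects per unit time. Equation (11) therefore yields

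$$\{F^\dagger,F\}=4\lambda_N,\qquad\{\sigma_-,F\}=\tfrac12\!\int\! j\,d^2r,\qquad\{F^\dagger,\sigma_+\}=-\tfrac12\!\int\! j'\,d^2r.\tag{18}$$

The current is $j=\langle e^{i\phi}\Psi_\phi^\dagger\sigma_-\Psi_\phi\rangle$. The current $j'$ is defined with $e^{-i\phi}$, $\sigma_+$, and states whose outgoing part is a plane wave. Without defects, $j=j'=1$.

The one-object terms of Eq. (12) give $2(c-4nc^2\lambda)=1/2\nu\lambda$, the Boltzmann conductivity. The two-object terms give

$$\int d^2r\left[\frac{|H_0|^2}{8}+\frac{\bar j+\bar j'-2}{8\lambda}-\frac{\lambda_2(r)-2\lambda}{16\lambda^2}\right],\tag{19}$$

where $r$ is the separation of the objects and $j,j'$ refer to one defect.

At large $r$ this sum consists of the convergent diagram with two free vertices, oscillating terms, and the two-defect ring. Apart from that ring, it can be evaluated with a common factor $e^{-\zeta r}$, $\zeta\to0^+$. Using $\int_0^Rr|H_0|^2dr=2R/\pi-2/\pi^2+o(1)$ and Appendix A, the first two terms are

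$$\frac1{2\zeta}-\frac1{2\pi}\qquad\text{and}\qquad-\frac1\zeta+\frac{i}{4\lambda}\sum_mm\bar\rho_m.\tag{20}$$

The third term supplies the remaining $1/2\zeta$. The constant $-1/2\pi$ cancels the one in Eq. (12).

#### 2. Rings

The defect carrying the vertices contributes $-2c^2n\,\overline{\mathcal F_L\mathcal F_R}=-\overline{\mathcal F_L\mathcal F_R}/8\nu\lambda^2$. Each side of the polygon contributes $e^{-r/\ell}/2\pi r$. Let the retarded path leave in direction $\phi_1$ and return in direction $\phi_2$.

If the two paths run in the same sense, each intermediate defect gives $\nu\overline{|f(\theta)|^2}$, and

$$\mathcal F_L(\phi_2,\phi_2)\,\mathcal F_R(\phi_1,\phi_1)=-16\lambda_1^2\,e^{i(\phi_1-\phi_2)}.$$

If they run in opposite senses, each gives $\nu\overline{f(\theta)f(-\theta)^*}$, and

$$\mathcal F_L(\phi_1+\pi,\phi_2)\,\mathcal F_R(\phi_1,\phi_2+\pi)=-\sum_{m,m'}(-1)^{m+m'}\rho_m\rho_{m'}e^{i(m+m'-1)(\phi_1-\phi_2)}.$$

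With one intermediate defect the two senses are the same diagram. Since $\phi_2=\phi_1+\pi$, its part from $r>1$ is

$$-\frac{b\chi}{\pi}\int_1^\infty\frac{dr}{r}\,e^{-2r/\ell}=-\frac{b\chi}{\pi}\Big(\ln\frac\ell2-\gamma_E\Big)+o(1),$$

where $\gamma_E$ is Euler's constant.

For longer rings we close the polygon with a Fourier integral. Introduce the angular kernels

$$w(\theta)=\overline{|f(\theta)|^2}/s,\qquad \tilde w(\theta)=e^{i\theta}\,\overline{f(\theta)f(-\theta)^*}/s,$$

and the multiplication operator $g=(1+iq\cos\phi)^{-1}$. With $|m\rangle=e^{im\phi}$, define

$$I_m[w]=\int\frac{d^2q}{(2\pi)^2}\,\langle m|(g^{-1}-w)^{-1}-g-gwg|m\rangle.\tag{21}$$

Summing over two or more intermediate defects gives $I_m/\ell$. The two series are therefore

$$\mathcal D=2s\chi\,I_1[w],\qquad \mathcal C=\frac{s}{8\lambda^2}\sum_{m,m'}(-1)^{m+m'}\,\overline{\rho_m\rho_{m'}}\;I_{m+m'}[\tilde w].\tag{22}$$

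The diffusion pole of $w$ has weight $O(q^2)$ in the state $|1\rangle$, so $\mathcal D$ is finite. The eigenvalues of $\tilde w$ are $\tilde w_M=\sum_m\overline{\tau_m\tau^*_{M-1-m}}/s$. By the Cauchy–Schwarz inequality they are below one, and $\mathcal C$ is finite, unless $\tau_m=\tau_{M-1-m}$ for all $m$ and all species. We exclude that case, in which the valley has an effective time-reversal symmetry and the usual weak-localization divergence.

#### 3. Result

Collecting terms,

$$\boxed{\;\sigma=\frac1{2\nu\lambda}-\frac{b\chi}{\pi}\Big(\ln\frac\ell2-\gamma_E\Big)-i\,\frac{\sum_mm\bar\rho_m}{\sum_m\bar\rho_m}+\mathcal P+\mathcal D+\mathcal C+o(1),\qquad\sigma_{xy}^K=-\mathrm{Im}\,\sigma\;}\tag{23}$$

with the pair term

$$\mathcal P=\lim_{\zeta\to0^+}\int_0^\infty\! dr\,e^{-\zeta r}\left[-\frac{\pi r}{8\lambda^2}\big(\lambda_2(r)-2\lambda\big)-\frac12+\frac{b\chi}{\pi r}\,\Theta(r-1)\right].\tag{24}$$

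The only inputs are the scattering amplitudes of one and two defects. For defects that scatter only in the channels $m=0,-1$, as a delta-function potential does, Appendix B reduces every term to a closed form or a one-dimensional integral.

Equation (23) has three general consequences.

*One species gives a true plateau.* Here $\chi=1$, so the logarithm is real and drops out of the VHC at every defect strength. It remains in $\sigma_{xx}$ and gives the Hall resistivity an $n^2\ln n$ term.

*A generic mixture gives no plateau.* The coefficient in Eq. (3) is $C_{\ln}=(b/\pi)\,\mathrm{Im}\,\chi$. For two species with fractions $x_A$ and $x_B$,

$$C_{\ln}=\frac{b}{\pi}\,x_Ax_B\,\mathrm{Im}\,\frac{(\lambda_{1A}-\lambda_{1B})^2}{\lambda^2}.$$

For example, equal numbers of defects with $(\delta_0,\delta_{-1})=(\frac\pi2,0)$ and $(\frac\pi2,\frac\pi4)$ give $C_{\ln}=-6/(289\pi)$.

*There is no separate intrinsic term.* The gap enters only through the scattering amplitudes. The limited significance of the Berry-curvature term in a disordered metal has also been stressed, on other grounds, in Ref. [18].

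#### 4. Known limits

Write $\alpha=\delta_0$ and $\beta=\delta_{-1}$. A weak scalar potential $V_0\delta(\mathbf r)$ has $\alpha,\beta=-V_0(\varepsilon_F\pm\Delta)/4$. Appendix B3 gives

$$\sigma^K_{xy}\simeq\Big(1-nV_0\frac{\partial}{\partial\varepsilon_F}\Big)\frac{\Delta k^4}{nV_0(\varepsilon_F^2+3\Delta^2)^2}+\frac{8\varepsilon_F\Delta^3}{(\varepsilon_F^2+3\Delta^2)^2}.\tag{25}$$

The first term is the skew conductivity of Ref. [4], with the bands shifted by the mean potential $nV_0$. The second is the complete Gaussian result of Ref. [5].

The opposite limit tests the logarithm. Classical hard disks of radius $a$ have $\lambda=2a/3$ and $b=\pi a/4$. Equation (23) then gives a relative correction $\frac43na^2\ln n$ to $\sigma_{xx}$, which is the coefficient found by van Leeuwen and Weijland [13].

### E. Photoinduced anomalous Hall conductivity

In gated MoS₂ the Fermi level lies close to the band edge. There $\delta_{\pm1}=O(k^2)$ and higher phase shifts are smaller still, while $\alpha=\delta_0$ varies only logarithmically with energy and need not be small. The skew-scattering angle is $\vartheta=\delta_{-1}-\delta_1$.

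For one species, to first order in $\delta_{\pm1}$ at fixed $\alpha$, Appendix B4 gives the plateau

$$C_0=\frac12+\frac\vartheta\pi\left[\ln\left|\frac{\sqrt2\sin\alpha}{\vartheta}\right|-\frac12-2\cos2\alpha\right]-\vartheta\,P(\alpha).\tag{26}$$

With $a_\pm=(\cot\alpha-i\mp iH_0)^{-1}$, the function $P$ is

$$P(\alpha)=-\frac{\pi}{8\sin^4\alpha}\int_0^\infty\! r\,dr\,e^{-0^+r}\left[(1-J_0^2+J_2^2)\,\mathrm{Im}(a_++a_-)-2\sin^2\alpha+\frac{8J_1^2Y_1}{r}\,\mathrm{Im}(a_+a_-^*)\right].\tag{27}$$

The logarithm in Eq. (26) is the weak-localization correction to skew scattering [19]. Here it is cut off by the skew scattering itself.

By Eq. (1), the concentration-independent part of the photoinduced AHC is $C_0(\varepsilon_F+\delta\varepsilon)-C_0(\varepsilon_F)$. At the band edge the intrinsic theory gives $-\delta\varepsilon/2\Delta$ for this quantity. The noncrossing formula in Eq. (2) gives $+\delta\varepsilon/2\Delta$, which is the sign reversal discussed in Refs. [2,3]. The complete Gaussian formula gives zero.

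None of these values holds at finite defect strength. At fixed $\alpha$ and to logarithmic accuracy, Eq. (26) gives

$$\delta\sigma_{xy}^{\rm plateau}\simeq\frac{\delta\varepsilon}{\pi}\,\frac{d\vartheta}{d\varepsilon_F}\,\ln\frac1{|\vartheta|}.\tag{28}$$

Both its sign and its size depend on the defect.

## IV. Conclusions

We have obtained the conductivity tensor of a massive Dirac valley through order $n^0$, without expanding in the defect potential and without the noncrossing approximation. The result justifies a concentration-independent VHC for one species of strong defect and gives its value. It also shows that mixtures acquire a logarithm, and that the plateau part of the photoinduced signal is not fixed by the band structure.

The calculation assumes isotropic, valley-conserving scattering and $k\ell\gg1$. Equation (26) further requires phase coherence and valley conservation over the length $\ell|\sin\alpha/\vartheta|$. Trigonal warping, phonons and interactions are omitted, and we have not computed the amplitudes of an actual sulfur vacancy. Within these assumptions, calculations for one and two vacancies suffice to fix the dilute limit, which is where supercell sampling converges most slowly [3].

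## Appendix A: Current around one defect

Write $\Psi_\phi=\sum_me^{-im\phi}\Psi_m$. Outside the defect, at polar angle $\varphi$,

$$\Psi_m=\frac12\begin{pmatrix}i^me^{im\varphi}(H_m^*+S_mH_m)\\ i^{m+1}e^{i(m+1)\varphi}(H_{m+1}^*+S_mH_{m+1})\end{pmatrix}.$$

The vector field $\mathbf j=\sum_m\Psi_{m-1}^\dagger\boldsymbol\sigma\Psi_m$ is divergence free everywhere, and $j=(j_x-ij_y)/2$. Hence

$$\int_{r<R}j\,d^2r=\frac12\oint(x-iy)\,\mathbf j\cdot\hat{\mathbf r}\,dl.$$

The product of two incoming waves is the same as without the defect. Mixed products oscillate as $e^{\pm2iR}$ and are removed by the smooth cutoff. The product of two outgoing waves leaves

$$\int_{r<R}(j-1)\,d^2r\to\frac{\pi R^2}{4}\sum_m\rho_m\left(|H_m|^2-H_{m-1}^*H_{m+1}\right).$$

Up to terms of order $R^{-3}$, $|H_m|^2=2/\pi R$ and $H_{m-1}^*H_{m+1}=-(2/\pi R)(1+2im/R)$. The integral therefore tends to

$$-4\lambda_1R+i\sum_mm\rho_m.$$

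For $j'$ the partial waves are $S_m^*\Psi_m$. Incoming and outgoing waves exchange roles, and the result is the same. This gives the second expression in Eq. (20).

## Appendix B: Short-range defects

Consider one species with only $\alpha=\delta_0$ and $\beta=\delta_{-1}$ nonzero. Then

$$s=\sin^2\alpha+\sin^2\beta,\qquad\lambda=s-\tau_0\tau_{-1}^*,\qquad b=\sin^2(\alpha-\beta),$$

and the one-defect term, the third in Eq. (23), is

$$\frac{\tau_0^*+\tau_{-1}}{2\lambda}.\tag{B1}$$

### 1. Pair cross section

Outside its range the defect acts as a point scatterer with $T$ matrix $-4\tau$, where $\tau=\mathrm{diag}(\tau_0,\tau_{-1})$. Place two nonoverlapping defects at $\mathbf R_1-\mathbf R_2=r\hat{\mathbf x}$. Their amplitude is $f_2=v_{\phi'}^\dagger Mv_\phi$, where

$$v_\phi=\sqrt2\,\big(u_\phi e^{i\mathbf p\cdot\mathbf R_1},\,u_\phi e^{i\mathbf p\cdot\mathbf R_2}\big)^T.$$

The matrix $M^{-1}$ has diagonal blocks $\tau^{-1}$ and off-diagonal blocks $4G_0(\pm r\hat{\mathbf x})$.

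Apply $\sigma_z$ on the second site and form even and odd combinations. Then $M$ has diagonal blocks

$$M_\pm=(\tau^{-1}\mp ih)^{-1},\qquad h=H_0\sigma_z+H_1\sigma_y.$$

The matrix $\langle vv^\dagger\rangle$ has diagonal blocks $1\pm(J_0\sigma_z+J_1\sigma_y)$. The matrix $\langle e^{i\phi}vv^\dagger\rangle$ has only the off-diagonal blocks

$$K_\pm=\begin{pmatrix}\mp iJ_1&1\pm J_0\\ \pm J_2&\pm iJ_1\end{pmatrix}.$$

Using the optical theorem for the first term of Eq. (9),

$$\lambda_2(r)=\sum_\pm\Big(\mathrm{Im}\,\mathrm{tr}\,M_\pm[1\pm(J_0\sigma_z+J_1\sigma_y)]-\mathrm{tr}\,K_\pm^\dagger M_\pm K_\pm M_\mp^\dagger\Big).\tag{B2}$$

### 2. Rings

The operator $g^{-1}-w$ is tridiagonal in $m$, with off-diagonal elements $iq/2$. Set

$$\kappa=q^2/4=x(1+x),\qquad Q=1+2x,\qquad \xi=\frac{x}{1+x}.$$

Eliminating the states $|m|\ge2$ adds $x$ to the diagonal elements $m=\pm1$. Also $g_{mm}=1/Q$ and $g_{mm'}^2=(-\xi)^{|m-m'|}/Q^2$. With $R_m=\langle m|(g^{-1}-w)^{-1}|m\rangle$, Eq. (21) becomes

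$$I_m=\frac1\pi\int_0^\infty dx\Big[QR_m-1-\frac1Q\sum_{m'=-1}^{1}w_{m'}(-\xi)^{|m-m'|}\Big].\tag{B3}$$

Let $z=\tau_0\tau_{-1}^*/s$ and $z'=\mathrm{Re}\,z$. The kernel $w$ has eigenvalues $(w_1,w_0,w_{-1})=(z,1,z^*)$, which give $R_1=1/[2(1+x-z')]$. Integration yields

$$\mathcal D=\frac{2s}\pi\Big[z^*+\big(\tfrac12-z'\big)\ln(1-z')-\big(\tfrac12+z'\big)\ln2\Big].\tag{B4}$$

The kernel $\tilde w$ has eigenvalues $(\tilde w_1,\tilde w_0,\tilde w_{-1})=(\sin^2\alpha/s,\ 2z',\ \sin^2\beta/s)$. With $d=1-2z'$ and $D=d\,\tilde w_1\tilde w_{-1}+\kappa(Q+d)$,

$$R_0=\frac{\tilde w_1\tilde w_{-1}+\kappa}{D},\qquad R_{\pm1}=\frac{d(\tilde w_{\pm1}+x)+\kappa}{D},\qquad R_{\pm2}=\frac{1-xR_{\pm1}}{1+x}.\tag{B5}$$

These determine the integrals $I_m=I_m[\tilde w]$ in

$$\mathcal C=\frac s{8\lambda^2}\Big[\rho_1^2I_2-2\rho_1\rho_0I_1+(\rho_0^2+2\rho_1\rho_{-1})I_0-2\rho_0\rho_{-1}I_{-1}+\rho_{-1}^2I_{-2}\Big].\tag{B6}$$

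### 3. Weak scattering

For small phase shifts, $\lambda\simeq\lambda_0-i\alpha\beta(\alpha-\beta)$ with $\lambda_0=\alpha^2+\beta^2-\alpha\beta$. The imaginary parts of $\mathcal D$ and $\mathcal C$ tend to zero. The imaginary part of Eq. (B1) tends to

$$-\frac{(\alpha^2-\beta^2)(\alpha-\beta)^2}{2\lambda_0^2}.\tag{B7}$$

For $\mathrm{Im}\,\mathcal P$ we need the finite part of $\int r(\lambda_2-2\lambda)\,dr$, with its real part to third order and its imaginary part to fourth order. Lommel's integrals give the finite parts $0$, $0$ and $-1/\pi$ for $\int rJ_m^2\,dr$, $\int rJ_0Y_0\,dr$ and $\int rJ_1Y_1\,dr$. We expand Eq. (B2) in $h$.

- The terms without $h$ have zero finite part.
- The terms linear in $h$ give $\frac4\pi\big[\mathrm{Im}(\tau_0\tau_{-1})-\tau_0|\tau_{-1}|^2-|\tau_0|^2\tau_{-1}^*\big]=0$.
- The quadratic term of the first trace is $-2\,\mathrm{Im}[(\alpha^3+\beta^3)H_0^2+\alpha\beta(\alpha+\beta)H_1^2]$. It gives $\frac4\pi\alpha\beta(\alpha+\beta)$.

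The quadratic terms of the second trace contribute the imaginary part

$$\alpha\beta(\alpha^2-\beta^2)\Big\{4J_0Y_0-\frac{16J_1^2}{\pi r^2}+\frac8r\big[(J_1^2)'J_0Y_0-J_1^2(J_0Y_0)'\big]\Big\}.$$

The square bracket is the integrand of the $\Psi$ diagram, whose integral vanishes by Eqs. (16b) and (17) of Ref. [5]. The middle term is the $X$ diagram and gives $-\frac8\pi\alpha\beta(\alpha^2-\beta^2)$. Multiplying the total by $-\pi/8\lambda^2$,

$$\mathrm{Im}\,\mathcal P=\frac{\alpha\beta(\alpha^2-\beta^2)(\alpha-\beta)^2}{\lambda_0^3}.\tag{B8}$$

Now insert $\alpha,\beta=-V_0(\varepsilon_F\pm\Delta)/4$. The skew term is $\mathrm{Im}(1/2\nu\lambda)=2\alpha^2\beta^2(\alpha-\beta)/(nV_0^2\lambda_0^2)$, and applying $-nV_0\,\partial/\partial\varepsilon_F$ to it gives exactly Eq. (B8). Equation (B7) becomes $-8\varepsilon_F\Delta^3/(\varepsilon_F^2+3\Delta^2)^2$. Together these give Eq. (25).

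### 4. Band edge

Let $\beta\to0$ at fixed $\alpha$, so that $s\simeq\sin^2\alpha$ and $\lambda\simeq s(1-\beta\cot\alpha-i\beta)$. The imaginary part of Eq. (B1) is $-\frac12+O(\beta^2)$. Equation (B4) gives $\mathrm{Im}\,\mathcal D\simeq-2\beta s/\pi$.

In Eq. (B5) we may drop $\tilde w_{-1}\simeq\beta^2/s$, except in $R_1\simeq1/(\tilde w_{-1}+2x)$. Then $R_2=R_0$, and Eq. (B3) gives

$$I_2-I_0\simeq\frac{2\beta\cot\alpha}{\pi},\qquad I_1\simeq\frac1\pi\ln\Big|\frac{\sin\alpha}{\beta}\Big|,\qquad I_{-1}\simeq\frac{1-\ln2}{2\pi}.$$

Insert $\rho_1=-2ie^{-i\alpha}\sin\alpha$, $\rho_0=2ie^{i(\alpha-\beta)}\sin(\alpha-\beta)$ and $\rho_{-1}\simeq2i\beta$ in Eq. (B6). The remaining terms in $I_0$ cancel from the imaginary part, leaving

$$\mathrm{Im}\,\mathcal C\simeq\beta\Big(I_{-1}-I_1+\frac2\pi\cos^2\alpha\Big).$$

For the pair term,

$$M_\pm\simeq\mathrm{diag}(a_\pm,0)+\beta\,(\pm a_\pm H_1,\,1)^T(\mp a_\pm H_1,\,1).$$

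Equation (B2) then gives, to leading order in each part,

$$\mathrm{Re}\,\lambda_2\simeq\sum_\pm(1\pm J_0)\,\mathrm{Im}\,a_\pm-2J_1^2\,\mathrm{Re}(a_+a_-^*),$$

$$\mathrm{Im}\,\lambda_2\simeq\beta\sum_\pm\mathrm{Im}\Big\{a_\mp^*\big[(1\mp J_0+iJ_1H_1a_\pm)^2-(iJ_1H_1a_\pm\pm J_2)^2\big]\Big\}.$$

The combination needed in Eq. (24) is

$$\mathrm{Im}\,\frac{\lambda_2-2\lambda}{\lambda^2}\simeq\frac{\mathrm{Im}\,\lambda_2+2\beta\,\mathrm{Re}\,\lambda_2-2\beta s}{s^2}.$$

The terms in $\mathrm{Re}(a_+a_-^*)$ cancel. With $J_0+J_2=2J_1/r$, the rest gives $\mathrm{Im}\,\mathcal P\simeq\beta P(\alpha)$.

The expansion of $M_\pm$ fails for $r\lesssim|\beta|^{1/2}$, which includes overlapping defects. This region has area $O(\beta)$. In it the pair is itself an almost pure $s$-wave scatterer with $\mathrm{Im}\,\lambda_2\to0$, apart from resonances of vanishing relative width on which $\lambda_2$ is bounded by unitarity. Its contribution is therefore $o(\beta)$. Adding the four terms gives Eq. (26) with $\vartheta=\beta$.

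It remains to include $\delta_1$. Outside the defects the upper spinor component obeys the Helmholtz equation, so the mirror operation $\delta_m\to\delta_{-m}$ conjugates both $\lambda$ and $\lambda_2$. It also sends $\rho_m\to\rho_{1-m}^*$, and hence conjugates $\sigma+i/2$ in Eq. (23). At first order, $\mathrm{Im}\,\sigma+\frac12$ thus depends only on $\delta_{-1}-\delta_1$. The same is true of the logarithm, because $1-\tilde w_1\simeq(\delta_{-1}-\delta_1)^2/s$. This completes the derivation of Eq. (26).
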